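# FINITE FORCIBILITY OF HIGHER-ORDER BLOCK MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Lovász and Sós, a stochastic block model is singled out among all exchangeable random graphs by its law on a bounded number of nodes. We prove the corresponding statement for hypergraphs of every uniformity, and for exchangeable arrays in general. The models covered attach hidden labels with finitely many values to nodes, pairs, triples, and so on. They include all step hypergraphons, which are the structures produced by hypergraph regularity. No rank or genericity condition is imposed, and the number of nodes needed depends only on the uniformity and on the numbers of labels and entry values. As consequences, generalized quasirandom hypergraphs are characterized by finitely many subgraph densities, and the models can be tested consistently from small subarrays.

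## 1 Introduction

A large graph with edge density $p$ and four-cycle density $p^4$ has all the subgraph densities of the Erdős–Rényi graph (Chung, Graham and Wilson 1989). Lovász and Sós (2008) extended this to the stochastic block model: for every block model, finitely many subgraph densities determine all the others. In the language of graph limits, step functions are *finitely forcible*. This is stronger than identification (Allman, Matias and Rhodes 2011), where only other block models are admitted as competitors. The theorem started the study of finite forcibility (Lovász and Szegedy 2011). The number of nodes needed for $q$ blocks was reduced by Lovász (2012), and then to $4q^2-q$ by Grzesik, Král' and Pikhurko (2024).

For hypergraphs, labels on nodes are not enough. The triangles of a random graph, and the cyclic triangles of a random tournament, form hypergraphs whose structure is carried by hidden labels on *pairs*. The regularity lemma for $k$-uniform hypergraphs accordingly labels all sets of fewer than $k$ nodes (Rödl and Skokan 2004, Gowers 2007). The resulting models are the step hypergraphons of Elek and Szegedy (2012), and they approximate every dense hypergraph.

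Forcing results are available for special cases. Octahedron counts force the constant model (Chung and Graham 1990, Kohayakawa, Rödl and Skokan 2002). They also certify quasirandomness relative to lower-order labels, provided that those labels are given (Gowers 2007). Individual constructions have been characterized as extremal configurations, as in Falgas-Ravry, Pikhurko, Vaughan and Volec (2023). To our knowledge, whether the Lovász–Sós theorem holds for step hypergraphons has been open even for $k=3$.

We show that it holds for every $k$. The result covers directed and colored structures as well, and the competitor may be any exchangeable array.

Our starting point is the identification argument of Jochmans (2022) for graphs. There, subgraphs attached to a node act as conditionally independent measurements of its label. The law of an edge is recovered by least squares from measurements at its two ends. We attach measurements to the faces of a hyperedge instead, and use an octahedron count to show that the least-squares reconstruction stays exact in every competitor. Repeating this gives access to experiments in which the same set of nodes draws its label several times. With these experiments we remove the labels one order at a time.

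The proof shows that a bound on the number of nodes exists but does not give its value. For graphs it therefore does not compete with the bounds just cited.

## 2 Higher-order block model

Fix $k\ge1$ and a finite set $\mathcal Y$. An *array* assigns a random value $X_i\in\mathcal Y$ to every $k$-tuple $i$ of distinct nodes from $\{1,2,\dots\}$. It is *exchangeable* if permuting the nodes does not change its law. A random $k$-uniform hypergraph is an array with $\mathcal Y=\{0,1\}$ whose entries do not depend on the order of $i$. For a $k$-set $A$, we write $X(A)$ for the list of the $X_i$ over all orderings $i$ of $A$.

A *model* consists of probability spaces $\Omega_0,\dots,\Omega_k$, a measure-preserving action of the symmetric group $S_j$ on each $\Omega_j$, and a measurable function $\varphi$. Every set $B$ of at most $k$ nodes independently draws a label $\xi_B$ from $\Omega_{|B|}$. The label is recorded relative to an ordering of $B$, and a change of ordering acts through $S_{|B|}$. This allows for labels such as the orientation of a pair. The array is
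$$
X_i=\varphi\big((\xi_B)_{B\subseteq i}\big),
$$
with each label read in the order induced by $i$. We write $\xi[S]$ for the labels of all subsets of a node set $S$.

Every exchangeable array with entries in a Borel space has the law of an array of this form, with $\Omega_j=[0,1]$ and trivial actions (Hoover 1979; Kallenberg 2005, Theorem 7.22). Block models are the finite case.

**Assumption 1.** *Each of $\Omega_0,\dots,\Omega_k$ has at most $q$ elements.*

A label may hold one draw from each of finitely many distributions. The assumption thus permits the probabilities of the colors of a set to depend on the colors of its subsets, as they do in a regular partition.

Our main result is the following.

**Theorem 1.** *There is an integer $n$, depending only on $k$, $q$ and $|\mathcal Y|$, with the following property. Let $W$ be a model that satisfies Assumption 1. If an exchangeable array has the same law as the array of $W$ on the nodes $1,\dots,n$, then it has the same law on all nodes.*

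An example shows what is new when $k>2$. In a graph block model, finitely many well-chosen reference nodes reveal the block of every other node. Now take $k=3$, give each pair a uniform label $s_{xy}\in\{-1,0,1\}$, and set
$$
X_{xyz}=s_{xy}\,s_{yz}\,s_{xz}.
$$
Changing the signs of all labels at one node leaves the array intact. For any finite reference set $R$, a positive fraction of the nodes $x$ have label $0$ to all of $R$. For such $x$, changing the sign of $s_{xy}$ alters the labels on $\{x,y\}\cup R$ only by a sign change at $x$. It leaves those on $\{x,z\}\cup R$ and $\{y,z\}\cup R$ untouched, and yet it can alter $X_{xyz}$. So no finite reference set reveals enough about the pairs to determine all triples.

Throughout the proof, $W$ satisfies Assumption 1 and $U$ is an arbitrary model with the same $k$ and $\mathcal Y$. We delete labels of probability zero from $W$. A statement about $U$ is *forced* if there is an $n$ such that it holds whenever $U$ and $W$ have the same law on $n$ nodes. A number attached to a model is forced if its equality in $U$ and $W$ is forced. At first $n$ may depend on $W$; Section 3.4 removes this dependence.

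### 2.1 Multilinear restrictions

A *simple monomial* on a finite node set $S$ is an expression
$$
\mathbb P\big(X_{i_1}=y_1,\dots,X_{i_s}=y_s\mid \xi[S]\big),
$$
where the tuples may also use nodes outside $S$. A *simple statistic* is a linear combination of these. It is a formal expression, which evaluates in each model to a bounded function of $\xi[S]$.

Two monomials can always be written with disjoint sets of outside nodes. The two events are then independent given $\xi[S]$, like the arms of a star given its center. Hence simple statistics are closed under multiplication. They are also closed under conditional expectation given $\xi[S']$ for $S'\subseteq S$, and their expectations are forced. This is the usual calculus of rooted densities (Razborov 2007, Lovász 2012).

Let $B$ and $P$ be disjoint finite node sets, with $B$ non-empty. For a function of $\xi[B\cup P]$, let $\mathbb E_B$ denote averaging over the labels of all sets that contain $B$. A simple statistic on $B\cup P$ is *separated* if it is a linear combination of expressions
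$$
\mathbb E\Big(\prod_{x\in B}g_x\ \Big|\ \xi[B\cup P]\Big),
$$
where $R$ is a finite set of further nodes and $g_x$ is a simple statistic on $(B\setminus\{x\})\cup P\cup R$. Each factor omits a node of $B$, so a separated statistic $g$ satisfies $\mathbb E_Bg=g$ in every model.

**Lemma 1.** *For every simple statistic $f$ on $B\cup P$ there is a separated statistic $g$ such that the almost-sure identity $\mathbb E_Bf=g$ is forced.*

In $W$ the functions of $\xi[B\cup P]$ form a finite-dimensional space. We can therefore choose a separated $g$ that evaluates in $W$ to the least-squares projection of $f$ on the separated statistics. Put $h=f-g$.

Introduce a new node $x'$ for each $x\in B$. For $\omega\subseteq B$, let $h_\omega$ be $h$ evaluated with every $x\in\omega$ replaced by $x'$. The octahedron count
$$
\square(h):=\mathbb E\prod_{\omega\subseteq B}h_\omega
$$
is the expectation of a simple statistic, so it is forced. It equals $\mathbb E(hD)$ for
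$$
D:=\mathbb E\Big(\prod_{\omega\ne\emptyset}h_\omega\ \Big|\ \xi[B\cup P]\Big).
$$
Assigning each non-empty $\omega$ to one of its elements shows that $D$ is separated. Thus $\square(h)=0$ in $W$, and the same is forced in $U$.

We now work in $U$ and apply the standard Cauchy–Schwarz argument for octahedra (Gowers 2007). Write $B=\{x_1,\dots,x_j\}$. Let $u_t$ be any function of $\xi[(B\cup P)\setminus\{x_t\}]$ with $|u_t|\le1$, and set
$$
I_s:=\mathbb E\prod_{\omega\subseteq\{x_1,\dots,x_s\}}\Big(h\prod_{t>s}u_t\Big)_\omega .
$$
Condition on the labels of the sets that omit $x_{s+1}$. This fixes the factors coming from $u_{s+1}$. Replacing $x_{s+1}$ by $x'_{s+1}$ gives a conditionally independent copy of the product of the other factors. Hence $I_s^2\le I_{s+1}$.

Since $I_j=\square(h)=0$, we get $I_0=\mathbb E(h\prod_tu_t)=0$. The products $\prod_tu_t$ span a dense subspace of the square-integrable functions of the labels of sets not containing $B$. So $\mathbb E_Bh=0$, which proves Lemma 1.

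For $k=2$, with $B$ a pair and $P$ empty, the lemma reconstructs an edge probability from measurements at its two ends. This is the role of the path subgraph in Jochmans (2022), with the shared nodes $R$ taking the place of a rank condition. It is also a form of the connectors of Lovász and Szegedy (2009).

### 2.2 A generalization

In an array each set of nodes has one label. We next consider experiments in which it may have several.

Say that a model has *width* $d$ if $\Omega_j$ is a single point for all $j>d$. Every model has width $k$. For $1\le d\le k$, a *complex* is a finite collection of *cells* with the following structure.

- Each cell has a set of at most $d$ nodes. There is one cell with no nodes, and one single-node cell for each node. A larger set may carry any number of cells.
- For each subset of its nodes, a cell has one designated *face*, which is a cell on that subset. A cell is a face of itself, and a face of a face is a face.

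Such objects are also known as simplicial posets. Cells with the same proper faces are *parallel*; in particular, any two single-node cells are parallel. A subcomplex is a subcollection that is closed under taking faces.

Given a model of width $d$, let every cell draw an independent label. A *frame* on a set of $k$ nodes is a choice of one cell for each of its subsets of size at most $d$, closed under taking faces. Applying $\varphi$ to the labels of a frame, in each order of its nodes, gives the *value* of the frame.

A *monomial* on a complex $K$ is the conditional probability, given the labels of $K$, that finitely many frames of a larger complex take prescribed values. A *statistic* is a linear combination of monomials, and a *moment* is the expectation of a monomial. For $d=0$ we take the moments to be the probabilities $\mathbb P(\varphi(\xi_\emptyset)=y)$. Two larger complexes can be glued along $K$ alone. As before, then, statistics are closed under multiplication, and under conditional expectation given the labels of a subcomplex.

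Moments refer to labels that are never drawn in the array. They are nevertheless determined by small subarrays.

**Proposition 1.** *For $d=k$, every moment is forced.*

Let the moment be the probability of an event on the complex $K$. For a finite set $P$ of extra nodes, give an independent label to each pair $(c,Q)$ with $c\in K$, $Q\subseteq P$, and at most $k$ nodes in total. We identify $(c,\emptyset)$ with $c$. If $c$ has node set $B$, then the pairs $(c',Q)$ with $c'$ a face of $c$ are labeled exactly as the subsets of $B\cup P$ are. So any simple statistic on $B\cup P$ can be evaluated at $c$.

We show by induction on $j$ that, for every $P$, every expectation
$$
\mathbb E\prod_cf_c \tag{1}
$$
is forced. Here $c$ runs over the cells with at most $j$ nodes, and $f_c$ is a simple statistic evaluated at $c$. The case $j=k$ includes the given moment, because a frame is then a $k$-node cell with its faces. For $j=0$, (1) is the expectation of a simple statistic on $P$.

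Let $j\ge1$, and let $c$ be a cell with node set $B$ of size $j$. The labels of the pairs $(c,Q)$ enter no factor other than $f_c$. We may therefore replace $f_c$ by $\mathbb E_Bf_c$, and then by the separated statistic of Lemma 1.

Write this statistic with a set $R_c$ of new nodes, using disjoint sets for different cells $c$, and add these nodes to $P$. The labels that involve $R_c$ occur only in the expression for $c$. So the conditional expectation over them can be absorbed into the outer expectation. Each factor $g_x$ is now evaluated at a face of $c$ with $j-1$ nodes.

Do this for every cell with $j$ nodes, expand, and multiply together the factors that sit at the same cell. This turns (1) into a finite linear combination of expectations of the same form at level $j-1$. The combination is the same in $U$ and $W$, and only finitely many forced identities were used. Proposition 1 follows.

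## 3 Forcing by moments

In view of Proposition 1, the existence of $n$ for a given $W$ follows from the case $d=k$ of the next result.

**Proposition 2.** *Let $W$ satisfy Assumption 1 and have width $d$. There is a finite set of moments such that every model $U$ of width $d$ that shares these moments with $W$ generates an array with the same law.*

We use induction on $d$. For $d=0$ all entries equal $\varphi(\xi_\emptyset)$ and the claim is immediate. Let $d\ge1$.

We are free to assume that $U$ shares any finite number of moments with $W$. This has two consequences.

**(a)** A given statistic that vanishes in $W$ vanishes almost surely in $U$. Indeed, the expectation of its square is a linear combination of moments.

**(b)** A finite vector $p$ of statistics has finite range in $W$. By polynomial interpolation, any function of $p$ agrees in $W$ with a statistic. Moreover, in $U$ the vector $p$ lies in the same range almost surely. To see this, apply (a) to $\prod_v\|p-v\|^2$, with $v$ running over the range.

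### 3.1 Twins and weights

Work in $W$. Consider a non-empty cell $c$ and fix the labels of its proper faces. Call two labels $a,a'$ for $c$ *twins* if the following holds on every complex in which $c$ is not a proper face of any cell: each monomial has the same value with $a$ at $c$ as with $a'$ at $c$, whatever the labels of the remaining cells. Every label is its own twin.

**Lemma 2.** *Let $c_1,\dots,c_q$ be parallel cells with $j$ nodes each, where $1\le j\le d$. There is a statistic $w$ on the complex formed by these cells and their faces such that, in $W$:*

*(i) the conditional expectation of $w$ given the labels of the proper faces is one;*

*(ii) if $w\neq0$, every element of $\Omega_j$ is a twin of the label of one of $c_1,\dots,c_q$.*

Let $p$ be a monomial as in the definition of twins. Add a cell $c'$ parallel to $c$, and let $p'$ be $p$ evaluated with $c'$ in place of $c$. Let $\Delta_p$ be the conditional expectation of $(p-p')^2$ given the labels of $c$, $c'$ and their faces. This is a non-negative statistic. All labelings have positive probability, so the labels of $c$ and $c'$ are twins precisely when every $\Delta_p$ is zero.

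There are finitely many labelings of $c$, $c'$ and their faces, so finitely many $p$ suffice. By (b), the indicator that two parallel cells carry twins is a statistic.

The conditional probability that a further parallel cell is a twin of none of $c_1,\dots,c_q$ is then a statistic too. So is the indicator $I$ that this probability is zero. Let $\gamma$ be the conditional expectation of $I$ given the labels of the proper faces. We have $\gamma>0$, because with positive probability the $q$ cells display all of $\Omega_j$. By (b), $w:=I/\gamma$ is a statistic, and it satisfies (i) and (ii). This proves Lemma 2.

The twin relation does not depend on how the $j$ nodes are ordered. We average $w$ over these orderings, which leaves its values in $W$ unchanged and makes it independent of the ordering in every model. By (a), we may assume that (i) also holds in $U$.

### 3.2 Reference step

Let $S$ be a set of at least $k$ nodes, and let $R$ be a set of $k-d$ new symbols. Start from the complex with one *ordinary* cell for each subset of $S$ of size at most $d$.

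We add a *reference cell* $(C,\alpha)$ for each choice of

- a set $C\subseteq S\cup R$ that meets $R$ and has at most $d$ elements, and
- a function $\alpha$ that assigns a number in $\{1,\dots,q\}$ to every subset of $C$ that meets $R$.

The face of $(C,\alpha)$ that corresponds to $C'\subseteq C$ is $C'$ with the restriction of $\alpha$ if $C'$ meets $R$. Otherwise it is the ordinary cell $C'$. In particular, each symbol in $R$ gives rise to $q$ nodes. If $d=k$ there are no reference cells.

Reference cells that differ only in the value $\alpha(C)$ form a *family* of $q$ parallel cells. We assign this family to the set $C\setminus R$, which has fewer than $d$ nodes. For $B\subseteq S$ with $|B|<d$, let $w(B)$ be the product of the weights of Lemma 2 over all families assigned to $B$.

The weight of a family involves only its own cells and smaller ones. Averaging out the families in decreasing order of $|C|$ and using Lemma 2(i) gives
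$$
\mathbb E\Big(\prod_{B\subseteq S,\ |B|<d}w(B)\ \Big|\ \xi[S]\Big)=1 \tag{2}
$$
in both models. So the weights do not distort the law of the array.

Now let $D\subseteq S$ have exactly $d$ nodes. Let $\alpha$ assign a number to every subset of $D\cup R$ that meets $R$ and has at most $d$ elements. The corresponding reference cells, together with the subsets of $D$, form a frame. The *reading* $\rho(D)$ is the list of the values of these frames over all $\alpha$. Among the labels of ordinary $d$-sets, it depends on $\xi_D$ only.

**Lemma 3.** *In $W$, let $A\subseteq S$ be a $k$-set. Fix the labels of the reference cells and of the ordinary cells with fewer than $d$ nodes. If $w(B)\ne0$ for all $B\subseteq A$ with $|B|<d$, then $X(A)$ is a function of the readings $\rho(D)$ of the $d$-sets $D\subseteq A$.*

Fix a $d$-set $D\subseteq A$. Let $C_1,\dots,C_N$ be the subsets of $D\cup R$ that meet $R$ and have at most $d$ elements, listed in order of increasing size. Call any labeling of these sets a *completion*. A completion and a label for $D$ determine the value of a frame on $D\cup R$. We claim that if some completion gives different values for two labels $a,a'$ of $D$, then $a$ and $a'$ have different readings.

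Put $a$ and $a'$ on two parallel copies of $D$. Let $p_t$ be the conditional probability that a random completion gives them different values, given the labels of both copies, of their faces, and of $C_1,\dots,C_t$. This is a statistic on a complex in which $C_t$ is not a proper face of any cell. By hypothesis, $p_0>0$.

Suppose that $\alpha(C_1),\dots,\alpha(C_{t-1})$ have been chosen so that $p_{t-1}>0$ at the corresponding reference cells. Since $p_{t-1}$ is an average of $p_t$, some label for $C_t$ makes $p_t>0$. The choices made so far specify a family of reference cells for $C_t$. This family is assigned to a subset of $A$, so its weight is non-zero. By Lemma 2(ii), one of its cells carries a twin of the label just found. We let $\alpha(C_t)$ select that cell, and then $p_t>0$.

At the end $p_N>0$. This says that the frame selected by $\alpha$ has different values for $a$ and $a'$, and the claim is established.

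Finally, take two labelings of the $d$-subsets of $A$ that give the same readings. Pass from one to the other by changing one label $\xi_D$ at a time. On identifying $A\setminus D$ with $R$, the labels of the subsets of $A$ not contained in $D$ form a completion. By the claim, no change alters $X(A)$. This proves Lemma 3.

The reference cells avoid the obstacle met in Section 2. A node is joined to a reference node by $q$ parallel cells rather than by one, and the weights ensure that all relevant labels occur among them.

### 3.3 Reduction step

From each of $U$ and $W$ we now build a model of width $d-1$. The *new label* of a set $B$ with $|B|<d$ consists of $\xi_B$ and the labels of all reference cells assigned to $B$. New labels are independent across sets. A permutation of $B$ acts on the new label by permuting these cells and reordering their nodes, which preserves its distribution. In $W$ the new labels again take finitely many values.

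Write $\pi$ for conditional probability given the new labels. The new function $\varphi'$, applied to an ordered $k$-set $A$, records

1. the weights $w(B)$ for $B\subseteq A$ with $|B|<d$, and
2. the joint distribution under $\pi$ of $X(A)$ and the readings $\rho(D)$ of the $d$-sets $D\subseteq A$.

Both depend only on the new labels of subsets of $A$, and every coordinate of $\varphi'$ is a statistic of the original model. Let $\mathcal Y'$ be the finite range of $\varphi'$ in $W$. By (b), we may assume that $\varphi'$ takes values in $\mathcal Y'$ in $U$ as well, after a change on a null set. This defines models $W'$ and $U'$ of width $d-1$ with entries in $\mathcal Y'$.

Every moment of the new model is a linear combination of moments of the old one, with the same coefficients for $U$ and $W$. To see this, take a complex whose cells have fewer than $d$ nodes. Attach reference cells to each of its cells by the rule of Section 3.2, with the faces of the cell in the role of the subsets of $B$. The labels of the enlarged complex make up new labels for the given one. By (b), the indicator that a frame has a prescribed value of $\varphi'$ is a statistic on the enlarged complex, and so is any product of such indicators.

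By the induction hypothesis, therefore, finitely many moments of $U$ guarantee that $U'$ and $W'$ generate arrays with the same law. It remains to return to the original arrays.

Under $\pi$, the readings of different $d$-sets are independent. By Lemma 3, an element of $\mathcal Y'$ whose weights are all non-zero describes a distribution under which $X(A)$ is a function of the readings. This is a property of the set $\mathcal Y'$, so it applies in $U$ too. Combining these facts with (2), we find in both models that
$$
\mathbb P\big(X(A)=x_A\text{ for all }A\big)
=\mathbb E\Bigg[\prod_Bw(B)\ \sum_{(r_D)}\ \prod_D\pi\big(\rho(D)=r_D\big)\ \prod_A\chi_A\Bigg].
$$
Here $A$, $D$ and $B$ run over the subsets of $S$ of size $k$, of size $d$, and of size less than $d$. The sum runs over all possible readings, and $\chi_A$ is the indicator that
$$
\pi\big(X(A)=x_A,\ \rho(D)=r_D\text{ for all }D\subseteq A\big)>0 .
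$$
The expression in square brackets is a fixed function of the entries of the new array on $S$. Its expectation is thus the same in $U$ and $W$. The moments that we used do not depend on $S$, so Proposition 2 is proved.

### 3.4 Uniformity

To finish the proof of Theorem 1 we show that $n$ can be bounded in terms of $k$, $q$ and $|\mathcal Y|$. Up to renaming, there are finitely many choices of the label sets, the actions and $\varphi$. Fix one, so that only the label probabilities vary.

Two selections from infinite collections were made above. In Lemma 1 we need finitely many separated statistics that span all the others in $W$. In Lemma 2 we need finitely many of the $\Delta_p$ with the same common zeros as all of them, and again a spanning subcollection will do.

In both cases it is enough to consider expressions built from monomials. The values of such an expression over all labelings form a vector whose entries are polynomials in the label probabilities. By Hilbert's basis theorem, the module generated by any collection of these vectors is generated by a finite subcollection. At every value of the probabilities, that subcollection spans the same real vector space as the whole collection. Both selections can thus be made once and for all.

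The polynomials used in (b) have degree at most twice the number of labelings of the complex involved. Their coefficients depend on $W$, as do those of the projection in Lemma 1, but coefficients do not affect which moments occur. Finally, the numbers of labels and of entry values of $W'$ are bounded in terms of $k$, $q$ and $|\mathcal Y|$.

By induction, Proposition 2 holds with a list of moments that depends only on these three numbers. Proposition 1 forces each of them on a bounded number of nodes. Theorem 1 follows.

## 4 Applications

### 4.1 Generalized quasirandom hypergraphs

For a model $W$ that generates a $k$-uniform hypergraph, let $t(F,W)$ be the probability that all edges of a given hypergraph $F$ are present. For a finite hypergraph $H$, let $t(F,H)$ be the probability that a random injection of the nodes of $F$ into those of $H$ maps edges to edges.

A *hypergraphon* is a symmetric measurable function, with values in $[0,1]$, of uniform variables indexed by the non-empty proper subsets of $\{1,\dots,k\}$. It gives the conditional probability of an edge, and so defines a model in which $\Omega_0$ is a point. It has $s$ *steps* if it depends on each variable only through a partition of $[0,1]$ into $s$ parts. Such a hypergraphon satisfies Assumption 1 with $q=s^{2^k}+1$. For $\Omega_k$ one takes the intervals into which its values cut $[0,1]$.

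**Proposition 3.** *Let $W$ generate a hypergraph and satisfy Assumption 1, with $\Omega_0$ a point. In particular, $W$ may be any step hypergraphon. Let $n$ be as in Theorem 1.*

*(i) If hypergraphs $H_1,H_2,\dots$ of growing order satisfy $t(F,H_N)\to t(F,W)$ for all $F$ on $n$ nodes, then they do so for all $F$.*

*(ii) Up to equality of all densities, $W$ is the unique minimizer among hypergraphons of a linear combination of densities of hypergraphs on at most $2n$ nodes.*

By inclusion–exclusion, the densities of the hypergraphs on $n$ nodes determine the law on $n$ nodes.

For (i), pass to any subsequence along which all densities converge. The laws of the random induced subhypergraphs then converge to the marginals of an exchangeable array. By Theorem 1, this array has the law generated by $W$.

For (ii), take $\sum_F(t(F,U)-t(F,W))^2$, with the sum over all $F$ on $n$ nodes. In a hypergraphon, a product of densities is the density of a disjoint union, so this is a linear combination of the required kind. By Theorem 1 it vanishes only when $U$ has the same densities as $W$.

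For $k=2$, part (i) is the theorem of Lovász and Sós (2008). For $k=3$ it covers the triangle and tournament constructions of the introduction, and every construction in which the edges are selected by the color pattern of a random coloring of the pairs.

### 4.2 Weighted arrays

Next let each $k$-set $A$ carry a real weight $X_A$. In a weighted block model the proper subsets of $A$ have labels with at most $q$ values. Given all labels, the weights are independent, and the distribution of $X_A$ depends only on the labels of the proper subsets of $A$. For $k=2$ this includes the model of Jochmans (2022).

**Proposition 4.** *There is an $n$, depending only on $k$ and $q$, such that a weighted block model is determined among all exchangeable real arrays indexed by $k$-sets by its law on $n$ nodes.*

Let $F_1,\dots,F_s$ be the distinct weight distributions. Choose a partition of the real line into boundedly many Borel sets on which they have distinct probability vectors. Recording the part in which each weight falls gives a model that satisfies Assumption 1, with a larger but bounded number of labels. By Theorem 1, the law of this discretized array is forced.

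Apply Lemma 1 with $B=A$ and $P=\emptyset$ to the indicators of the parts. Their conditional probabilities given the labels of the proper subsets of $A$ are then simple statistics of the discretized array, in both models. As in (b), this vector of probabilities is forced to equal that of some $F_t$. The indicator $g_t(A)$ that it equals that of $F_t$ is again a simple statistic. So the joint law of all the $g_t(A)$ is the same in both models.

For a Borel set $J$, put
$$
h:=\mathbf 1\{X_A\in J\}-\sum_tF_t(J)\,g_t(A).
$$
In the block model $\mathbb E_Ah=0$. Each factor of $\square(h)$ has its own label of order $k$, so $\square(h)=0$. The number of nodes needed to compute $\square(h)$ does not depend on $J$. The last part of the proof of Lemma 1 then gives $\mathbb E_Ah=0$ in the competitor, for every $J$.

In both models, therefore, the weights are conditionally independent given the lower-order labels, with the distributions indicated by the $g_t(A)$. The two laws coincide.

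### 4.3 A specification test

Suppose that we observe one array on $N$ nodes, generated by an arbitrary model in which $\Omega_0$ is a point. The null hypothesis is that its law is that of a model of this kind satisfying Assumption 1. Let $\mathcal M$ be the set of laws on $n$ nodes allowed by the null, with $n$ as in Theorem 1. Let $T_N$ be the Euclidean distance between $\mathcal M$ and the empirical distribution of the subarrays on all $n$-tuples of distinct nodes.

**Proposition 5.** *The test that rejects when $T_N>N^{-1/4}$ has rejection probability tending to zero under the null, and to one under every fixed alternative.*

Subarrays on disjoint tuples are independent, so each empirical frequency has variance at most $n^2/N$. Under the null, it follows that $T_N=O_p(N^{-1/2})$.

The set $\mathcal M$ is compact, being a finite union of continuous images of compact sets of label probabilities. By Theorem 1, the law of an alternative on $n$ nodes lies outside $\mathcal M$. Hence $T_N$ converges in probability to a positive constant, and the test rejects with probability tending to one.
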